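# Fermion mass hierarchy from the scalar vacuum of an extended spin space

Claude

*Autonomous unpublished manuscript*

## Abstract

In the extended spin space, one Clifford matrix algebra carries both Lorentz and scalar degrees of freedom. At 7+1 dimensions it gives doublet masses $(a\pm b)/2$, which are hierarchical only if two free parameters nearly cancel. We derive a hierarchy that needs no cancellation, in every even dimension $N\ge12$. The space then accommodates a pair of $p\times(p-1)$ scalar matrices, with $p=2^{(N-10)/2}$. We find the unique global minimum of their most general renormalizable potential, in closed form, on an open region of couplings that does not depend on $N$. This vacuum generates a nearest-neighbor fermion chain, and each tree-level Yukawa coupling becomes a product of $p$ spin-1/2 overlaps. For isotropic soft masses and the symmetric vacuum, a doublet mass ratio below $\epsilon$ has probability at least $\epsilon^{2/p}$, against order $\epsilon$ at 7+1 dimensions. With three generations, a nearly symmetric vacuum and almost any flavor parameters, all six quark masses are exponentially separated at large $p$, and the mixing matrix approaches a permutation. The number of multiplets and couplings is the same for all $N$.

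PACS: 12.60.-i, 12.15.Ff, 11.30.Hv, 11.30.Qc.

## 1 Introduction

The quark masses of the standard model (SM) span five orders of magnitude, and the two members of the heaviest doublet differ by a factor near 60. The SM accepts these numbers as input. An extension explains them, at least qualitatively, if they result from ordinary values of its parameters.

The extended spin space [1] places states and symmetry generators in one matrix algebra, whose dimension restricts the available representations. Besprosvany and Romero gave it a Lagrangian formulation [2]. At 7+1 dimensions they found two Higgs-like scalars, which lead to

$$m_U=(a+b)/2,\qquad m_D=(a-b)/2. \tag{1}$$

Nothing in that model relates $a$ to $b$, and a ratio of $1/60$ requires them to agree within about 3%. Later work added generations and further mass operators, also with free coefficients [3]. It also proposed the sum rule $m_t^2+m_b^2=v^2/2$ [4], which leaves $m_b/m_t$ undetermined.

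In this paper we show that larger spin spaces can produce the hierarchy dynamically. We extend the partition of Ref. [2] to $N\ge12$, choose a symmetry group within it, and include every renormalizable term that this group allows. The scalar vacuum and the light fermion states can then be found exactly. In the simplest case, Eq. (1) is replaced by

$$\frac{m_D}{m_U}=\left|\frac{h_D}{h_U}\right|\left[\frac{\cos(\theta_D/2)}{\cos(\theta_U/2)}\right]^{p},\qquad p=2^{(N-10)/2}, \tag{2}$$

where $h_U,h_D$ are Higgs couplings and $\theta_U,\theta_D$ are angles between soft mass terms. None of these needs to be small. As in Ref. [2], we work at tree level.

Section 2 describes the matrix space, and Section 3 its fields and Lagrangian. Section 4 determines the vacuum, and Section 5 the chiral states. Section 6 derives the hierarchy, first in a doublet and then for three generations. Section 7 collects the results and their limitations.

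Other approaches share some of these elements. A recent three-generation Clifford model attains arbitrarily large mass ratios, with a special coupling ratio and a vacuum path as inputs [5]. Exponentially small overlaps are the basis of split fermions in an extra dimension [6], of clockwork models [7], and of vector-like chains [8]. There, locality is assumed, or imposed through charges and sparse mass terms. When Yukawa matrices are instead derived from a potential, a single bifundamental field gives eigenvalues that are equal or zero [9]. One can go further with additional multiplets [10], or with higher representations and a small expansion parameter [11].

Closest to our construction are dynamically generated fuzzy spheres and their fermion zero modes [12]. The symmetric limit of our vacuum is given by known matrices [13], whose uniqueness as a locally maximally entangled state is also known [14]. To our knowledge, the new results are the global minimum with arbitrary soft breaking in the region (8), the exact overlap formula in that vacuum, and the resulting hierarchies. Neither locality nor site charges are assumed.

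## 2 Matrix space and its partition

Let $\gamma_0,\dots,\gamma_3,\gamma_5,\dots,\gamma_N$ generate the Clifford algebra $\mathcal C_N$, with $N$ even. Define $\tilde\gamma_5=-i\gamma_0\gamma_1\gamma_2\gamma_3$ and $L_5,R_5=\frac12(1\mp\tilde\gamma_5)$. The products $\tilde\gamma_5\gamma_a$, $a\ge5$, commute with the four $\gamma_\mu$ and form a Clifford algebra themselves. Hence

$$\mathcal C_N=\mathcal C_4\otimes{\rm Mat}(d),\qquad d=2^{(N-4)/2}.$$

A model is specified by a Lorentz-scalar projector $\mathcal P=L_5\otimes P_L+R_5\otimes P_R$, which multiplies the Lorentz and gauge generators [2]. A fermion is a matrix $\Psi=\sum_{i=1}^F|\psi_i\rangle\langle i|$. Its kets lie in the range of $\mathcal P$, and the $|i\rangle$ are $F$ fixed orthonormal vectors in the range of $1-\mathcal P$. Those generators act only on the kets, so $i$ is a flavor label.

For an operator $O$ on the kets and a flavor matrix $y$,

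$${\rm tr}\,\Psi^\dagger O\Psi\,y^T=\sum_{ij}y_{ij}\langle\psi_i|O|\psi_j\rangle. \tag{3}$$

With $O=i\gamma_0\gamma^\mu D_\mu$ and $y=1$, this is the usual kinetic term. With $O=\gamma_0R_5\otimes M$, it is the vertex $\bar\psi_LyM\psi_R$. The trace and component Lagrangians therefore agree for every $N$, and we use components below.

The (7+1)-dimensional model has ${\rm rank}\,P_L={\rm rank}\,P_R=d-2$, with $d=4$. We keep this relation for all $N$. Then $1-\mathcal P$ always has rank eight, so the flavor space is unchanged, and we use $F=1$ or $F=3$ of its directions. Color is an external index, as in Ref. [2].

## 3 Fields and Lagrangian

### 3.1 Fields

For $N\ge12$, set $p=d/8$ and $n=p-1$. Let $\mathcal V=\mathbb C^p$ and $\mathcal W=\mathbb C^n$. Table 1 lists the fields. The species $f=Q,U,D$ have the usual electroweak numbers: $Q$ is a doublet of hypercharge $1/3$, and $U,D$ are singlets of hypercharge $4/3,-2/3$.

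| Field | Internal space | Chirality for $Q$ | Chirality for $U,D$ |
|---|---|---|---|
| $\psi_f$ | $\mathbb C^2\otimes\mathcal V$ | left | right |
| $\chi_f$ | $\mathcal W$ | right | left |
| $\eta_f$ | $\mathcal V$ | right | left |
| $\Phi$ (electroweak singlet) | $\mathbb C^2\otimes\mathcal V\otimes\mathcal W^*$ | scalar | scalar |
| $H$ (Higgs doublet) | singlet | scalar | scalar |

*Table 1: Field content for $N\ge12$. Each fermion also carries the flavor label.*

Each chirality contains $2(2p)+2(2p-1)=d-2$ states, so the fermions exactly fill the range of $\mathcal P$. The scalars lie in the chirality-changing blocks. The field $\Phi$ is a pair of $p\times n$ matrices $\Phi_\alpha$, $\alpha=1,2$.

Among the scalar symmetries of the space we impose, besides the SM group,

$$G={\rm U}(\mathcal V)\times{\rm U}(\mathcal W)\qquad\text{and}\qquad{\rm SU}(2)_S,$$

where ${\rm SU}(2)_S$ acts on $\alpha$. The group $G$ is exact. We allow ${\rm SU}(2)_S$ to be broken by all operators of dimension less than four. Because this breaking is soft, the Lagrangian below keeps its form under renormalization.

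### 3.2 Fermion-scalar terms

Pairing opposite chiralities in Table 1 gives all the allowed terms:

$$-\mathcal L_F=\sum_{f,\alpha}\bar\psi_f^\alpha\left(y_f\Phi_\alpha\chi_f+\mu_{f\alpha}\eta_f\right)+\sum_\alpha\bar\psi_Q^\alpha\left(h_U\tilde H\psi_U^\alpha+h_DH\psi_D^\alpha\right)+\mathcal L'+{\rm h.c.} \tag{4}$$

Here $y_f,\mu_{f\alpha},h_U,h_D$ are arbitrary $F\times F$ matrices. The term $\mathcal L'$ contains the Higgs couplings between two $\chi$ fields or two $\eta$ fields. It has no matrix elements between the light states found below. The second sum is the counterpart of the Yukawa term of Ref. [2].

We assume that the Higgs expectation value $v$ is much smaller than the other mass scales, and keep the leading order in $v$.

### 3.3 Scalar potential

Define

$$\rho_1=\sum_\alpha\Phi_\alpha\Phi_\alpha^\dagger,\qquad\rho_2=\sum_\alpha\Phi_\alpha^\dagger\Phi_\alpha,\qquad T={\rm tr}\,\rho_1={\rm tr}\,\rho_2, \tag{5}$$

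$$\mathbf S=\sum_{\alpha\beta}\boldsymbol\sigma_{\alpha\beta}\,{\rm tr}\,\Phi_\alpha^\dagger\Phi_\beta, \tag{6}$$

where $\boldsymbol\sigma$ are the Pauli matrices.

The $G$ invariants are products of traces of words in $\Phi_\alpha^\dagger\Phi_\beta$. The quadratic ones are $T$ and $\mathbf S$, and there are no cubic ones. At quartic order, the double trace and the single trace each admit two ${\rm SU}(2)_S$ contractions. These give $T^2$, $|\mathbf S|^2$, ${\rm tr}\rho_1^2$ and ${\rm tr}\rho_2^2$. After completing squares, the general potential is, up to a constant,

$$V=\lambda_0(T-T_0)^2+\lambda_1\|\hat\rho_1\|^2+\lambda_2\|\hat\rho_2\|^2+\lambda_3|\mathbf S-\mathbf s|^2. \tag{7}$$

A hat denotes the traceless part, and $\|M\|^2={\rm tr}M^\dagger M$. The vector $\mathbf s$ is the soft breaking, and we take it along the third axis. The only mixed term, $TH^\dagger H$, shifts $T_0$ by $O(v^2)$.

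We consider the open region

$$\lambda_0,\lambda_1,\lambda_2,\lambda_3>0,\qquad 3|\mathbf s|<T_0. \tag{8}$$

It involves no equality among couplings, and it does not depend on $p$.

## 4 Scalar vacuum

### 4.1 A triangular basis

For any pair $\Phi_1,\Phi_2$ there are orthonormal bases $e_0,\dots,e_n$ of $\mathcal V$ and $e'_1,\dots,e'_n$ of $\mathcal W$ in which

$$(\Phi_1)_{jk}=0\quad(j\ge k),\qquad(\Phi_2)_{jk}=0\quad(j>k). \tag{9}$$

This is a staircase form of a matrix pencil [15]. To obtain it, choose a unit vector $e_n$ orthogonal to the range of $\Phi_1$, which is possible since $p>n$. Choose a unit vector $e'_n$ such that $\Phi_2^\dagger e_n$ is a multiple of it. Both matrices map the complement of $e'_n$ into the complement of $e_n$. Induction on $n$ gives Eq. (9).

In these bases, define the traceless operators

$$J_1e_j=(j-n/2)e_j,\qquad J_2e'_k=(k-p/2)e'_k.$$

They satisfy $\|J_1\|^2=np(p+1)/12$ and $\|J_2\|^2=np(p-2)/12$. Since $S_3=\|\Phi_1\|^2-\|\Phi_2\|^2$,

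$$\begin{aligned}\Delta&\equiv{\rm tr}\,\rho_2J_2-{\rm tr}\,\rho_1J_1-\tfrac12S_3\\&=\sum_{jk}\left[(k-1-j)\,|(\Phi_1)_{jk}|^2+(k-j)\,|(\Phi_2)_{jk}|^2\right]\ge0.\end{aligned} \tag{10}$$

The sign follows from Eq. (9). Equality holds exactly when $\Phi_1$ is supported on $j=k-1$ and $\Phi_2$ on $j=k$. Inequalities of this type are familiar from the quantum marginal problem [16].

### 4.2 Lower bound on the potential

Let

$$\kappa=\frac14\left(\frac{\|J_1\|^2}{\lambda_1}+\frac{\|J_2\|^2}{\lambda_2}\right)^{-1}.$$

Expanding the squares and using the definition of $\Delta$ verifies the identity

$$\begin{aligned}\lambda_1\|\hat\rho_1\|^2+\lambda_2\|\hat\rho_2\|^2={}&\kappa S_3^2+4\kappa S_3\Delta\\&+\lambda_1\Big\|\hat\rho_1+\frac{2\kappa S_3}{\lambda_1}J_1\Big\|^2+\lambda_2\Big\|\hat\rho_2-\frac{2\kappa S_3}{\lambda_2}J_2\Big\|^2.\end{aligned} \tag{11}$$

The left side is ${\rm SU}(2)_S$ invariant. We may therefore rotate $\mathbf S$ to the positive third axis before choosing the bases. Every term on the right is then nonnegative, so the left side is at least $\kappa|\mathbf S|^2$. Thus, for every field configuration,

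$$V\ge\lambda_0(T-T_0)^2+\kappa|\mathbf S|^2+\lambda_3|\mathbf S-\mathbf s|^2\ge\frac{\kappa\lambda_3}{\kappa+\lambda_3}|\mathbf s|^2. \tag{12}$$

### 4.3 The minimum

The second inequality in Eq. (12) is saturated only for

$$T=T_0,\qquad\mathbf S=\Big(0,0,\frac{\delta T_0}{3}\Big),\qquad\delta\equiv\frac{\lambda_3}{\lambda_3+\kappa}\,\frac{3|\mathbf s|}{T_0}. \tag{13}$$

In the region (8), $0\le\delta<1$. No rotation of $\mathbf S$ is needed for such a configuration.

The first inequality is saturated only if both squares in Eq. (11) vanish. Substituting these conditions in the definition of $\Delta$ gives $\Delta=0$, also when $\delta=0$. The matrices must then have the form

$$\Phi_1e'_k=\sqrt{A_k}\,e_{k-1},\qquad\Phi_2e'_k=\sqrt{B_k}\,e_k,\qquad k=1,\dots,n. \tag{14}$$

We removed the phases by rephasing the basis vectors successively along the open chain $e_0,e'_1,e_1,\dots,e_n$.

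Now $\rho_1$ and $\rho_2$ are diagonal. With $A_p=B_0=0$, the vanishing of the squares reads

$$A_{j+1}+B_j=\frac{T_0}{np}\left[n-u_1(2j-n)\right],\qquad A_k+B_k=\frac{T_0}{np}\left[p+u_2(2k-p)\right], \tag{15}$$

where

$$(u_1,u_2)=\frac{\delta\,(\lambda_2,\lambda_1)}{(p+1)\lambda_2+(p-2)\lambda_1},\qquad(p+1)u_1+(p-2)u_2=\delta. \tag{16}$$

Starting from $B_0=0$, Eq. (15) determines all the unknowns recursively. Substitution confirms the solution

$$\begin{aligned}A_k&=\frac{T_0}{np}\,(p-k)\left[1+u_1k+u_2(k-1)\right],\\B_k&=\frac{T_0}{np}\,k\left[1-u_1(p-k)-u_2(p-k-1)\right].\end{aligned} \tag{17}$$

By Eq. (16), both brackets are at least $1-\delta$ for $1\le k\le n$, so the square roots exist. This configuration has $T=T_0$ and $S_1=S_2=0$. Equation (10) with $\Delta=0$ gives $S_3=\delta T_0/3$. It therefore attains the bound (12).

We conclude that **for every $p\ge2$ and all couplings in the region (8), the global minimum is given by Eqs. (14) and (17), and it is unique up to $G$.** The vacuum is a single connected chain, although the Lagrangian distinguishes no basis of $\mathcal V$ or $\mathcal W$. At $\delta=0$ it reduces to the matrices of Refs. [13, 14].

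## 5 Chiral states

We first take $F=1$ and drop the species label. Let $y$ and $\mu=(\mu_1,\mu_2)$ be nonzero.

### 5.1 Zero mode and heavy masses

At $v=0$, Eq. (4) defines a mass matrix $K$ from the $2p-1$ components of $(\chi,\eta)$ to the $2p$ components of $\psi$. A zero mode obeys $K^\dagger\psi=0$, that is,

$$\Phi_1^\dagger\psi^1+\Phi_2^\dagger\psi^2=0,\qquad\mu_1^*\psi^1+\mu_2^*\psi^2=0. \tag{18}$$

The second equation makes $\psi$ proportional, in the index $\alpha$, to $(t,1)$, with $t=-\mu_2^*/\mu_1^*$. We regard $t$ as a stereographic coordinate on a sphere, and include $t=\infty$ by continuity. The first equation is then a two-term recursion. Its normalized solution is

$$|t\rangle\propto\binom t1\otimes\sum_{k=0}^n(-t)^k\prod_{l=1}^k\sqrt{\frac{A_l}{B_l}}\;e_k. \tag{19}$$

This state depends on the direction of $\mu$, but not on $|\mu|$ or $y$.

We must check that no other state becomes exponentially light. Let $z$ be the unit spinor along $(t,1)$, and let $\Phi_z=z_1^*\Phi_1+z_2^*\Phi_2$. For $x\in\mathcal W$, the cross terms in $\|\Phi_zx\|^2$ are bounded by

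$$2|z_1z_2|\sqrt{A_{k+1}B_k}\,|x_kx_{k+1}|\le|z_1|^2A_{k+1}|x_k|^2+|z_2|^2B_k|x_{k+1}|^2.$$

It follows that

$$\|\Phi_zx\|^2\ge\sum_k\left[|z_1|^2(A_k-A_{k+1})+|z_2|^2(B_k-B_{k-1})\right]|x_k|^2\ge\frac{(1-\delta)T_0}{np}\|x\|^2. \tag{20}$$

For the last step, Eq. (17) shows that both differences increase with $k$. At $k=1$, in units of $T_0/np$, they equal $1-(p-3)u_1-(p-2)u_2$ and $1-(p-1)u_1-(p-2)u_2$. Each is at least $1-\delta$.

Now take $\psi=z\otimes\psi_\parallel+z_\perp\otimes\psi_\perp$ orthogonal to $|t\rangle$, so that $\psi_\parallel$ is orthogonal to $\ker\Phi_z^\dagger$. The two components of $K^\dagger\psi$ give

$$\|\psi_\perp\|\le\frac{\|K^\dagger\psi\|}{|\mu|},\qquad\|\Phi_z^\dagger\psi_\parallel\|\le\frac{\|K^\dagger\psi\|}{|y|}+\sqrt{T_0}\,\|\psi_\perp\|.$$

With Eq. (20), each of the remaining $2p-1$ masses $M$ obeys

$$\frac1M\le\frac1{|\mu|}+\frac p{\sqrt{1-\delta}}\left(\frac1{|\mu|}+\frac1{|y|\sqrt{T_0}}\right). \tag{21}$$

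Each species thus has exactly one massless state, with the SM chirality. The heavy masses can fall only as a power of $p$.

### 5.2 Overlap

From Eq. (19), $\langle t|t'\rangle$ is proportional to $(1+t^*t')P(t^*t')$, where

$$P(x)=\sum_{k=0}^nx^k\prod_{l=1}^k\frac{A_l}{B_l}.$$

For $\delta=0$, $P(x)=(1+x)^n$. For $\delta>0$, put

$$u=u_1+u_2,\qquad c_1=1+\frac{1-u_2}u,\qquad c_2=\frac{1+u_2}u-n.$$

Equation (17) gives

$$\frac{A_l}{B_l}=\frac{p-l}l\,\frac{c_1+l-1}{c_2+l-1},\qquad\text{so that}\qquad P(x)={}_2F_1(-n,c_1;c_2;-x).$$

This is a multiple of the Jacobi polynomial $P_n^{(c_2-1,\;c_1-c_2-n)}(1+2x)$. A Jacobi polynomial with both parameters greater than $-1$ has all its zeros in $(-1,1)$ [17]. Here $c_2>0$ because $B_1>0$, and $c_1-c_2-n=(u_1-u_2)/u>-1$.

In both cases, then, $P(x)=\prod_{j=1}^n(1+r_jx)$ with real $r_j\ge1$. Setting $r_0=1$, we obtain the exact factorization

$$\langle t|t'\rangle=\prod_{j=0}^{p-1}\frac{1+r_jt^*t'}{\sqrt{(1+r_j|t|^2)(1+r_j|t'|^2)}}. \tag{22}$$

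Each factor is an overlap of two spin-1/2 states. At $\delta=0$, Eq. (22) becomes the spin coherent-state formula [18]

$$|\langle t|t'\rangle|=\cos^p(\theta/2), \tag{23}$$

where $\theta$ is the angle between $t$ and $t'$ on the sphere.

### 5.3 Bounds for general soft breaking

The linear coefficient of $P$ gives

$$\sum_{j=1}^nr_j=\frac{A_1}{B_1}=\frac{n(1+u_1)}{1-\delta+2u_1}\le\frac n{1-\delta}.$$

The mean of $r_0,\dots,r_{p-1}$ is therefore at most $1/(1-\delta)$. By Jensen's inequality,

$$\frac1p\sum_j\frac1{r_j}\ge1-\delta,\qquad\frac1p\sum_j\ln r_j\le\ln\frac1{1-\delta}. \tag{24}$$

The squared modulus of the $j$th factor in Eq. (22) is

$$1-\frac{r_j|t-t'|^2}{(1+r_j|t|^2)(1+r_j|t'|^2)}\le1-\frac{\sin^2(\theta/2)}{r_j}.$$

The arithmetic-geometric mean inequality and Eq. (24) then yield

$$|\langle t|t'\rangle|^2\le\left[1-(1-\delta)\sin^2(\theta/2)\right]^p. \tag{25}$$

The suppression is thus exponential throughout the region (8).

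We also need a two-sided estimate. Let $\varphi=\arg t^*t'\ne\pi$ and $\zeta=rt^*t'$. The derivative of the log-modulus of one factor with respect to $\ln r$ is

$$\frac{|\zeta|^2-1}{2|1+\zeta|^2}+\frac12\left(1-\frac{r|t|^2}{1+r|t|^2}-\frac{r|t'|^2}{1+r|t'|^2}\right).$$

Since $|1+\zeta|\ge(1+|\zeta|)|\cos(\varphi/2)|$, its magnitude is at most $1/\cos^2(\varphi/2)$. Integrating from $1$ to $r_j$ and using Eq. (24),

$$\left|\frac1p\ln|\langle t|t'\rangle|-\ln\cos\frac\theta2\right|\le\frac{-\ln(1-\delta)}{\cos^2(\varphi/2)}. \tag{26}$$

The right side does not depend on $p$.

## 6 Mass term and hierarchy

### 6.1 Flavor doublet

The Higgs vertex in Eq. (4) is the identity on $\mathbb C^2\otimes\mathcal V$. Projecting it on the zero modes gives

$$m_f=\frac v{\sqrt2}\,|h_f|\,|\langle t_Q|t_f\rangle|,\qquad f=U,D. \tag{27}$$

At $\delta=0$ this is Eq. (2). For example, take $N=16$, so that $p=8$, with $h_U=h_D=1$, $\mu_Q=\mu_U\propto(1,0)$ and $\mu_D\propto(3,4)$. Then $m_U\simeq174$ GeV and $m_D/m_U=(3/5)^8\simeq1/60$.

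To compare with Eq. (1), let $\mathrm{Pr}(\epsilon)$ be the probability that the lighter mass is at most $\epsilon$ times the heavier, and let $L=\ln(1/\epsilon)$. If $(a,b)$ is isotropic in the real plane, so is $(m_U,m_D)$, and

$$\mathrm{Pr}(\epsilon)=\frac4\pi\arctan\epsilon\qquad(N=8). \tag{28}$$

For $N\ge12$, we take $\mu_Q,\mu_U,\mu_D$ independent and isotropic in $\mathbb C^2$. Independent complex Gaussian components of equal variance are an example. The points $t_f$ are then independent and uniform on the sphere.

**Symmetric vacuum.** At $\delta=0$, the variables $x_f=\cos^2(\theta_f/2)$, $f=U,D$, are independent and uniform on $[0,1]$. Hence $\frac p2\ln(x_D/x_U)$ has the Laplace density $p^{-1}e^{-2|x|/p}$. The ratio $h_D/h_U$ shifts this density, which can only reduce the weight of $[-L,L]$. For any nonzero Higgs couplings,

$$\mathrm{Pr}(\epsilon)\ge\epsilon^{2/p}, \tag{29}$$

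with equality when $|h_U|=|h_D|$.

We may also require the heavier quark to be unsuppressed, like the top. For two independent uniform variables, the ratio of the smaller to the larger is uniform and independent of the larger. Take $|h_U|=|h_D|$. The probability of a ratio below $\epsilon$, together with a larger overlap of at least $1/2$, is then

$$\mathrm{Pr}_{\rm top}(\epsilon)=\epsilon^{2/p}\left(1-2^{-4/p}\right). \tag{30}$$

For $L\ge1$, choose the power of two with $2L\le p<4L$. Since $1-2^{-x}\ge x/2$ on $[0,1]$,

$$\mathrm{Pr}_{\rm top}(\epsilon)\ge\frac1{2e\ln(1/\epsilon)},\qquad N<14+2\log_2\ln(1/\epsilon). \tag{31}$$

The power-law cost in Eq. (28) has become logarithmic. Table 2 gives values for the observed ratio.

| $N$ | $p$ | $\mathrm{Pr}(1/60)$ | $\mathrm{Pr}_{\rm top}(1/60)$ |
|---|---|---|---|
| 8, Eq. (1) | – | 0.021 | – |
| 14 | 4 | 0.13 | 0.065 |
| 16 | 8 | 0.36 | 0.105 |
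| 18 | 16 | 0.60 | 0.095 |

*Table 2: Probability of the doublet hierarchy. The rows with $N\ge14$ have $\delta=0$ and $|h_U|=|h_D|$.*

**General vacuum.** The effect persists for every $\delta<1$. Fix $t_Q$, $t_U$ and $|t_D|$, and put $\tau=|t_Qt_D|$. The angle $\varphi=\arg t_Q^*t_D$ remains uniform. Equations (22) and (24) give

$$\frac{\partial\ln m_D^2}{\partial\cos\varphi}=\sum_j\frac{2r_j\tau}{|1+r_j\tau e^{i\varphi}|^2}\ge\frac{2p(1-\delta)\tau}{(1+\tau)^2}.$$

The condition $\epsilon<m_D/m_U<1/\epsilon$ therefore confines $\cos\varphi$ to an interval of length

$$w\le\frac{2L(1+\tau)^2}{p(1-\delta)\tau}.$$

An interval of length $w\le2$ has the largest probability when it lies at an end of $[-1,1]$. That probability is $\frac2\pi\arcsin\sqrt{w/2}\le\sqrt{w/2}$, and the bound $\sqrt{w/2}$ is trivial for $w>2$.

It remains to average $\tau^{1/2}+\tau^{-1/2}$. Each $|t_f|^2$ has density $(1+x)^{-2}$, so the mean of $|t_f|^{\pm1/2}$ is $\Gamma(\frac54)\Gamma(\frac34)=\pi/\sqrt8$. We find

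$$\mathrm{Pr}(\epsilon)\ge1-\frac{\pi^2}4\sqrt{\frac{\ln(1/\epsilon)}{(1-\delta)\,p}}. \tag{32}$$

Thus **for any nonzero Higgs couplings, and anywhere in the region (8), any prescribed doublet hierarchy is reached with probability tending to one as $N$ grows.** Here we hold $|\mathbf s|/T_0$ fixed, so that $\delta$ stays away from one.

### 6.2 Three generations

We now take $F=3$, with flavor matrices that do not depend on $p$. For almost all of them, $y_f$ and $\mu_{f1}$ are invertible, and $-(\mu_{f1}^\dagger)^{-1}\mu_{f2}^\dagger$ has three distinct eigenvalues $t_{fi}$. Let $\omega_{fi}$ be the unit eigenvectors.

Expanding $\psi_f$ in these vectors separates Eq. (18) into three copies of the one-flavor problem. There are exactly three zero modes, $\omega_{fi}\otimes|t_{fi}\rangle$. The changes of flavor basis do not depend on $p$, so the heavy masses still fall at most as a power of $p$. For $f=U,D$, the canonically normalized Yukawa matrix is

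$$\mathcal Y_f=\Gamma_Q^{-1/2}Z_f\,\Gamma_f^{-1/2},\qquad(Z_f)_{ij}=\omega_{Qi}^\dagger h_f\omega_{fj}\,\langle t_{Qi}|t_{fj}\rangle, \tag{33}$$

with Gram matrices $(\Gamma_f)_{ij}=\omega_{fi}^\dagger\omega_{fj}\langle t_{fi}|t_{fj}\rangle$. By Eq. (25), all three Gram matrices equal $1+O(e^{-cp})$. Here and below, $c>0$ denotes a constant independent of $p$.

The large-$p$ spectrum follows from an assignment problem, as is usual for matrices with exponentially scaled entries [19]. Assign to the pair $(i,j)$ the cost

$$\ell^f_{ij}=-\ln\cos(\theta^f_{ij}/2),$$

where $\theta^f_{ij}$ is the angle between $t_{Qi}$ and $t_{fj}$. A $k$-matching is a set of $k$ pairs with no repeated row or column. Its cost is the sum of the costs of its pairs. Let $E^f_k$ be the least such cost, with $E^f_0=0$.

**Genericity.** Consider a nonzero integer combination of the eighteen $\ell^f_{ij}$. It is real analytic on the connected set where no pair is antipodal. It diverges when a single pair with nonzero coefficient becomes antipodal. It therefore vanishes only on a set of measure zero. The corresponding set of soft masses also has measure zero, because the $t_{fi}$ are eigenvalues of unconstrained matrices.

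For almost all parameters, then, different matchings have different costs. Also, for almost all parameters, $\omega_{Qi}^\dagger h_f\omega_{fj}\ne0$ and $\arg t_{Qi}^*t_{fj}\ne\pi$. Fix such parameters.

**Masses.** Let $Z_{\mathcal M}$ be the product of the entries of $Z_f$ over a matching $\mathcal M$, and let $\mathcal M_k$ be the cheapest $k$-matching. By Eq. (26), there is $\delta_0>0$, independent of $p$, with the following property. For $\delta\le\delta_0$, $Z_{\mathcal M_k}$ exceeds in modulus the product for every other $k$-matching by a factor of at least a constant times $e^{cp}$.

The entries of the exterior power $\wedge^kZ_f$ are minors, which are signed sums of these products. Including the Gram matrices,

$$\wedge^k\mathcal Y_f=\pm Z_{\mathcal M_k}\left[\mathcal E_k+O(e^{-cp})\right], \tag{34}$$

where $\mathcal E_k$ has a single nonzero entry, equal to one.

Let $s_1\ge s_2\ge s_3$ be the singular values of $\mathcal Y_f$. The largest singular value of $\wedge^k\mathcal Y_f$ is $s_1\cdots s_k$. For $k<3$, the next is smaller by the factor $s_{k+1}/s_k$. Equation (34) therefore implies

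$$s_1\cdots s_k=|Z_{\mathcal M_k}|\left[1+O(e^{-cp})\right],\qquad\frac{s_{k+1}}{s_k}=O(e^{-cp}). \tag{35}$$

In particular, all the masses are nonzero for large $p$. At $\delta=0$, the $k$th heaviest mass in each sector is

$$m^f_k=\frac v{\sqrt2}\,C^f_k\,e^{-p(E^f_k-E^f_{k-1})}\left[1+O(e^{-cp})\right]. \tag{36}$$

The constants are fixed by $C^f_1\cdots C^f_k=\prod_{(i,j)\in\mathcal M_k}|\omega_{Qi}^\dagger h_f\omega_{fj}|$.

The difference between an up-type and a down-type exponent is also a nonzero integer combination of the costs. It is therefore nonzero for almost all parameters. By Eq. (26), this separation survives for $\delta\le\delta_0$, after reducing $\delta_0$ if necessary.

**Mixing.** Let $\xi_k$ be the left singular vectors of $\mathcal Y_f$. By Eq. (34), $\xi_1\wedge\dots\wedge\xi_k$ lies within $O(e^{-cp})$ of a basis vector, up to a phase. The projector on the span of $\xi_1,\dots,\xi_k$ is then equally close to a coordinate projector. Subtracting consecutive projectors shows that each $\xi_k$ is close to a coordinate vector. The left basis is the same for $U$ and $D$.

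We conclude that **for almost all flavor parameters there is $\delta_0>0$, independent of $N$, such that for $\delta\le\delta_0$ and large $p$ any two of the six quark masses are exponentially separated. The mixing matrix differs by $O(e^{-cp})$ from a permutation matrix with phases.**

Each sector orders the three $Q$ points by mass. If the soft masses of the three species are independent and identically distributed, the two orderings are independent and identically distributed once the $Q$ points are given. By the Cauchy–Schwarz inequality, they coincide with probability at least $1/6$. In that case the mixing matrix is close to the identity, as observed.

### 6.3 An example with the observed spectrum

Take $N=18$, so that $p=16$, with $\delta=0$. Let $y_f$ and $\mu_{f\alpha}$ be diagonal in flavor, with $\mu\propto(\cos\frac\vartheta2,\sin\frac\vartheta2)$ for each flavor. The Gram matrices are then exactly the identity, and the overlaps are $\cos^{16}\frac{\vartheta-\vartheta'}2$. In order of increasing mass, choose

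$$\vartheta_Q=(190^\circ,180^\circ,0^\circ),\qquad\vartheta_U=(65^\circ,90^\circ,0^\circ),\qquad\vartheta_D=(80^\circ,80^\circ,80^\circ).$$

As targets we use approximate weak-scale couplings, ignoring their running:

$$\hat{\mathcal Y}_U={\rm diag}(7\times10^{-6},\,3.6\times10^{-3},\,0.97),\qquad\hat{\mathcal Y}_D={\rm diag}(1.6\times10^{-5},\,3.1\times10^{-4},\,1.6\times10^{-2}).$$

For the mixing matrix we take $|V_{us}|=0.225$, $|V_{cb}|=0.042$ and $|V_{ub}|=0.0037$. Define $h_U$ and $h_D$ by dividing the nonzero entries of $\hat{\mathcal Y}_U$ and $V_{\rm CKM}\hat{\mathcal Y}_D$ by the corresponding overlaps. Equation (33) then reproduces the target masses and mixing matrix, including its phase. Table 3 shows the size of the couplings required.

| Row $i$ | $\langle t_{Qi}\vert t_{Ui}\rangle$ | $(h_U)_{ii}$ | $\langle t_{Qi}\vert t_D\rangle$ | Norm of row $i$ of $h_D$ |
|---|---|---|---|---|
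| 1 | $4.3\times10^{-6}$ | 1.6 | $1.4\times10^{-4}$ | 0.68 |
| 2 | $3.9\times10^{-3}$ | 0.92 | $8.5\times10^{-4}$ | 0.87 |
| 3 | 1 | 0.97 | $1.4\times10^{-2}$ | 1.1 |

*Table 3: Overlaps and Higgs couplings in the $N=18$ example.*

Every row of $h_U$ and $h_D$ has norm between 0.6 and 1.7. The five decades of quark masses come from the overlaps. This example shows that the data can be accommodated, but it is not a prediction of their values.

## 7 Conclusions

At 7+1 dimensions, the extended spin space gives a doublet hierarchy through a cancellation between two parameters. We have shown that its continuation to $N\ge12$ can give one through the vacuum.

The general renormalizable potential of the scalar pair was minimized exactly, on a region of couplings that does not shrink with $N$. Its minimum is a connected chain. The light quarks are localized on it by the directions of their soft masses, and their overlaps factorize into $p=2^{(N-10)/2}$ spin-1/2 overlaps. As a result, the probability of a doublet ratio $\epsilon$ rises from order $\epsilon$ to at least $\epsilon^{2/p}$ in the symmetric vacuum. It tends to one with $N$ throughout the region. For three generations, the same mechanism separates all six masses and suppresses the mixing. Increasing the hierarchy requires larger multiplets, but no new multiplets or couplings.

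These results have definite limits. The symmetry group and the assignment in Table 1 are a choice within the matrix space, as the electroweak embedding is in Ref. [2]. The smallness of $v$ is assumed. The three-generation statement is asymptotic in $p$ and holds for $\delta\le\delta_0$.

Each species and flavor also has $2p-1$ heavy partners, which enhance gauge and Higgs loops. For $p$ as large as in Section 6.3, and a top coupling near one, the theory is strongly coupled at or just above the heavy scale. The tree-level mass ratios do not depend on the overall size of the couplings, but a precision comparison with data would need threshold corrections that we have not computed. These corrections, and the extension to leptons, remain to be studied.

## References

[1] J. Besprosvany, Int. J. Theor. Phys. **39**, 2797 (2000).

[2] J. Besprosvany and R. Romero, "Representation of quantum field theory in an extended spin space and fermion mass hierarchy," arXiv:1408.4066.

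[3] R. Romero and J. Besprosvany, "Quark horizontal flavor symmetry and two-Higgs doublet in (7+1)-dimensional extended spin space," arXiv:1611.07446.

[4] J. Besprosvany and R. Romero, "Heavy quarks within the electroweak multiplet," arXiv:1701.01191.

[5] Y. Zhou and N. Gresnigt, "Fermion mass hierarchies in a three-generation Clifford model," arXiv:2608.29259.

[6] N. Arkani-Hamed and M. Schmaltz, hep-ph/9903417; E. A. Mirabelli and M. Schmaltz, hep-ph/9912265.

[7] G. F. Giudice and M. McCullough, arXiv:1610.07962; R. Alonso et al., arXiv:1807.09792; F. Abreu de Souza and G. von Gersdorff, arXiv:1911.08476.

[8] N. Arkani-Hamed, C. Figueiredo, L. J. Hall and C. A. Manzari, "Generating the fermion mass hierarchy at the TeV scale," arXiv:2602.17754.

[9] R. Alonso, M. B. Gavela, L. Merlo and S. Rigolin, arXiv:1103.2915; J. R. Espinosa, C. S. Fong and E. Nardi, arXiv:1211.6428.

[10] C. S. Fong and E. Nardi, arXiv:1307.4412.

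[11] A. Greljo and A. Valenti, "Hierarchies from higher flavor spin," arXiv:2605.15267.

[12] P. Aschieri, T. Grammatikopoulos, H. Steinacker and G. Zoupanos, hep-th/0606021; H. Steinacker and G. Zoupanos, arXiv:0706.0398; H. Steinacker and J. Zahn, arXiv:1401.2020.

[13] J. Gomis, D. Rodríguez-Gómez, M. Van Raamsdonk and H. Verlinde, arXiv:0807.1074.

[14] J. Bryan, S. Leutheusser, Z. Reichstein and M. Van Raamsdonk, arXiv:1801.03508.

[15] P. Van Dooren, Linear Algebra Appl. **27**, 103 (1979).

[16] A. Klyachko, quant-ph/0409113.

[17] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, Providence, 1975), Theorem 3.3.1 and Section 4.21.

[18] J. M. Radcliffe, J. Phys. A **4**, 313 (1971).

[19] J. Hook, Linear Algebra Appl. **486**, 419 (2015).
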